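\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bom}{\bm{\omega}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof of the decay of axially symmetric D-solutions
to the steady Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Weng's decay estimates for axially
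symmetric D-solutions of the forced steady Navier--Stokes equations. Earlier
proofs recover the velocity gradient from the vorticity through singular
integrals. We bound it directly, by comparing its means over concentric circles
in a meridian plane. One lemma on such means and one energy identity give
$|\bu|\lesssim r^{-1/2}(\log r)^{1/2}$,
$|\nabla u_r|+|\nabla u_z|\lesssim r^{-5/4}(\log r)^{3/4}$ and
$|\nabla u_\theta|\lesssim r^{-9/8}(\log r)^{7/8}$. For flows without swirl,
the same two tools give decay along the axis, at better rates than Weng's and
with no iteration.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the behavior at infinity of smooth axially
symmetric solutions of
\begin{equation}\label{ns}
(\bu\cdot\nabla)\bu+\nabla p-\Delta\bu=\bff,\quad \dv\bu=0\quad\text{in }\R^3,
\qquad \lim_{|x|\to\infty}\bu(x)=0,
\end{equation}
under the condition
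\begin{equation}\label{dirichlet}
\int_{\R^3}|\nabla\bu|^2\,dx<\infty .
\end{equation}
Solutions satisfying \eqref{dirichlet} are called D-solutions. Leray
\cite{leray} constructed them for data of any size, but his construction gives
no rate of decay. For the work on this question that followed, see Finn
\cite{finn} and Galdi's book \cite{galdi}.

Let $(r,\theta,z)$ be cylindrical coordinates, with frame
$\be_r,\be_\theta,\be_z$, and put $\rho=|x|$. Axial symmetry means that the
components $u_r,u_\theta,u_z$ are functions of $(r,z)$. The flow has no swirl
if also $u_\theta=0$. We split $\bu$ into the divergence-free fields
\[
\bb=u_r\be_r+u_z\be_z,\qquad \bs=u_\theta\be_\theta .
\]
The vorticity $\bom=\curl\bu$ splits into the orthogonal parts
$\curl\bb=\omega_\theta\be_\theta$ and $\curl\bs=\omega_r\be_r+\omega_z\be_z$.
With $L=-\Delta+\bb\cdot\nabla$ and $\bg=\curl\bff$, the usual vorticity
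equations take the form
\begin{align}
L\curl\bb&=\frac{u_r\omega_\theta-2u_\theta\omega_r}{r}\,\be_\theta
           +g_\theta\be_\theta,\label{vort1}\\
L\curl\bs&=(\curl\bs\cdot\nabla)\bb+g_r\be_r+g_z\be_z.\label{vort2}
\end{align}

Choe and Jin \cite{cj} adapted the planar methods of Gilbarg and Weinberger
\cite{gw} to this setting. They proved $|\bb|\lesssim(\log r/r)^{1/2}$, together
with first rates for $u_\theta$ and $\omega_\theta$. Weng \cite[Theorem 1.1]{weng}
assumed that
\begin{equation}\label{wengforce}
\|\bff\|_{H^{-1}}+\|\bff\|_{H^1}+\|(r/\log r)^{1/2}f_\theta\|_{L^2}
+\|r^2\bg\|_{L^2}\le M,
\end{equation}
and showed that for large $r$
\begin{equation}\label{weng}
\begin{gathered}
|u_\theta|\lesssim\Big(\frac{\log r}{r}\Big)^{1/2},\qquad
|\omega_\theta|\lesssim r^{-(19/16)^-},\qquad
|\nabla u_r|+|\nabla u_z|\lesssim r^{-(9/8)^-},\\
|\omega_r|+|\omega_z|+|\nabla u_\theta|\lesssim r^{-(67/64)^-}.
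\end{gathered}
\end{equation}
Here $a^-$ stands for an arbitrary number below $a$. His proof starts from the
theorem of \cite{cj}. It uses weighted estimates for the vorticity equations and
for their $z$-derivatives, singular integrals with $A_p$ weights, and kernel
estimates for an integral representation of $u_\theta$.

Carrillo, Pan and Zhang \cite{cpz} found a shorter route, written for $\bff=0$.
They bound $\bu$ by the Brezis--Gallouet inequality \cite{bg} in the
$(r,z)$-plane. The same inequality and local energy estimates then bound
$\omega_\theta$ by $r^{-5/4}(\log r)^{3/4}$, and $\omega_r,\omega_z$ by
$r^{-9/8}(\log r)^{11/8}$. Between these two steps they need a bound for the
coefficient $\nabla\bb$ in \eqref{vort2}. They get it from the Biot--Savart law
and a pointwise estimate for Calder\'on--Zygmund operators. Wang and Yang
\cite{wy} recently refined this singular integral estimate, and obtained
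$r^{-5/4}(\log r)^{5/4}$ for $\nabla u_r,\nabla u_z$ and
$r^{-9/8}(\log r)^{9/8}$ for $\omega_r,\omega_z$.

We keep the planar viewpoint, the local energy estimates and the order of the
steps from \cite{cpz}. Our observation is that the passage from the vorticity
back to the velocity can be left out. For $\bv=\bb$ or $\bs$, the energy
estimate controls $\Delta\bv=-\curl\curl\bv$ locally in $L^2$. By the divergence
theorem, this already controls the circular means of every first derivative of
the components of $\bv$. So $\nabla\bv$ is no harder to bound than $\curl\bv$,
and a single local lemma treats both $\bb$ and $\bs$. No representation formula,
singular integral or higher-order weighted estimate is needed.

Below, $\ell(t)=\log(2+t)$. The letter $C$ denotes absolute constants, and $c$
denotes constants depending only on $M$ and on a bound for the integral
\eqref{dirichlet}. Norms are taken over $\R^3$ unless a set is indicated.

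\begin{theorem}\label{main1}
Let $\bu$ be a smooth axially symmetric D-solution of \eqref{ns}, with an
axially symmetric force such that
\begin{equation}\label{force}
\|\bff\|_{H^1}+\|r^2\curl\bff\|_{L^2}\le M .
\end{equation}
Then for all $r>0$ and $z\in\R$,
\begin{align}
|\bu|&\le c\,r^{-1/2}\ell(r)^{1/2},\label{m1}\\
|\omega_\theta|+|\nabla u_r|+|\nabla u_z|&\le c\,r^{-5/4}\ell(r)^{3/4},\label{m2}\\
|\omega_r|+|\omega_z|+|\nabla u_\theta|&\le c\,r^{-9/8}\ell(r)^{7/8}.\label{m3}
\end{align}
\end{theorem}

Since \eqref{wengforce} implies \eqref{force} and
$\frac54>\frac{19}{16}>\frac98>\frac{67}{64}$, this contains all of
\eqref{weng}; the constants are discussed in Remark \ref{constants}. For
D-solutions it also lowers the powers of the logarithm in \cite{wy}.

Weng's second result \cite[Theorem 1.2]{weng} concerns flows without swirl.
Under \eqref{wengforce} and \eqref{force2} below, it states that
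$|\bu|\lesssim(1+\rho)^{-(1/8)^-}$ and $|\bom|\lesssim(1+\rho)^{-(3/8)^-}$.
These exponents arise as the limit of an iteration. (The preprint \cite{wx}
states faster rates under further, pointwise, conditions on the force.) We
exceed both exponents in one pass.

\begin{theorem}\label{main2}
In Theorem \ref{main1}, assume in addition that $u_\theta=f_\theta=0$ and
\begin{equation}\label{force2}
\|\rho\,g_\theta/r\|_{L^2}\le M,\qquad g_\theta=\p_zf_r-\p_rf_z .
\end{equation}
Then in all of $\R^3$,
\begin{align}
|\bu|&\le c\,(1+\rho)^{-10/63}\ell(\rho)^{4/21},\label{m4}\\
|\bom|&\le c\,(1+\rho)^{-10/21}\ell(\rho)^{4/7}.\label{m5}
\end{align}
\end{theorem}

Section \ref{prelim} contains the lemma on circular means and some standard
facts. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{proof1}
and \ref{proof2}. Beyond calculus, we use only Plancherel's theorem and the
Sobolev embeddings in $\R^3$.

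\section{Preliminary}\label{prelim}

\subsection{A lemma on circular means}

Write $\tilde\nabla=(\p_r,\p_z)$ and $\tilde\Delta=\p_r^2+\p_z^2$. Given a point
$P=(R,Z)$ with $R>0$, let $D_t$ be the disc in the $(r,z)$-plane with center $P$
and radius $t$. Let $T\subset\R^3$ be the solid torus obtained by rotating
$D_{R/2}$ about the axis. Since $r\ge R/2$ on $T$, every function $w(r,z)$
satisfies
\begin{equation}\label{torus}
\|w\|_{L^q(D_{R/2},\,dr\,dz)}\le R^{-1/q}\|w\|_{L^q(T)} .
\end{equation}

The comparison of circular means is a classical device for plane flows; see
\cite{gw}, and \cite{kz} for recent work. With $H=\tilde\nabla w$, the next
lemma is a form of the Brezis--Gallouet inequality. The freedom to choose
another $H$ is what will replace the singular integrals.

\begin{lemma}\label{mean}
Let $w$ and $H=(H_1,H_2)$ be smooth on $\overline{D_{R/2}}$, and suppose that
on this disc
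\[
\tilde\Delta w=\tilde\nabla\cdot H,\qquad |w(Q)-w(P)|\le K|Q-P|^{1/2}.
\]
Then for $1\le q<\infty$ and $N\ge4$,
\begin{equation}\label{meanest}
|w(P)|\le K\Big(\frac RN\Big)^{1/2}
+\Big(\frac{\log N}{R}\Big)^{1/2}\|H\|_{L^2(T)}+CR^{-3/q}\|w\|_{L^q(T)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(t)$ be the mean of $w$ over $\p D_t$, and put $\varepsilon=R/N$. Then
$|w(P)-m(\varepsilon)|\le K\varepsilon^{1/2}$. By the divergence theorem,
\[
2\pi t\,m'(t)=\int_{D_t}\tilde\Delta w=\int_{\p D_t}H\cdot n .
\]
Hence, for $R/4\le t\le R/2$, the Cauchy--Schwarz inequality gives
\[
|m(\varepsilon)-m(t)|\le\frac1{2\pi}\int_{D_t\setminus D_\varepsilon}
\frac{|H(Q)|}{|Q-P|}\,dQ\le(\log N)^{1/2}\|H\|_{L^2(D_{R/2})} .
\]
For some such $t$, the number $m(t)$ equals the mean of $w$ over
$D_{R/2}\setminus D_{R/4}$, so that $|m(t)|\le CR^{-2/q}\|w\|_{L^q(D_{R/2})}$.
Add the three bounds and use \eqref{torus}.
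\end{proof}

\subsection{Uniform bounds and the energy identity}

The following regularity statement is standard. Its main role is to supply the
constant $K$.

\begin{lemma}\label{reg}
Under the hypotheses of Theorem \ref{main1},
$\|\bu\|_{L^6}+\|\nabla\bu\|_{H^2}\le c$. Moreover $|\bu|+|\nabla\bu|\le c$, and
for $j\in\{r,\theta,z\}$ the functions $u_j$, $\p_ru_j$, $\p_zu_j$ are H\"older
continuous in $(r,z)$, with exponent $\frac12$ and constant $c$.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $\|\bu\|_{L^6}\le c$. Put
$\bh=\bff-(\bu\cdot\nabla)\bu$. Taking the curl of \eqref{ns} twice gives
$\Delta^2\bu=\curl\curl\bh$. Thus
$|\xi|\,|\widehat{\nabla\bu}|\le C|\widehat\bh|$, and
\[
\|\nabla\bu\|_{H^{a+1}}\le C\big(\|\nabla\bu\|_{L^2}+\|\bh\|_{H^a}\big),
\qquad a=-\tfrac12,\,0,\,1 .
\]
We use these three cases in turn, with all norms bounded by $c$. First,
$(\bu\cdot\nabla)\bu\in L^{3/2}\subset H^{-1/2}$, so
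$\nabla\bu\in H^{1/2}\subset L^3$. Next, $(\bu\cdot\nabla)\bu\in L^2$, so
$\nabla\bu\in H^1\subset L^4\cap L^6$ and $\bu\in L^\infty$. Finally,
$(\bu\cdot\nabla)\bu\in H^1$, so $\nabla\bu\in H^2$. Hence
$\bu\in W^{2,6}\subset C^{1,1/2}$. The last assertion follows because
$u_r,u_\theta,u_z$ are the Cartesian components of $\bu$ at $x=(r,0,z)$.
\end{proof}

For any axially symmetric field $\bv$,
\begin{equation}\label{grad}
|\nabla\bv|^2=\sum_{j}|\tilde\nabla v_j|^2+\frac{v_r^2+v_\theta^2}{r^2}.
\end{equation}
Also $(\Delta\bv)_j=\tilde\Delta v_j+r^{-1}\p_rv_j-r^{-2}v_j$, where the last
term is omitted for $j=z$. Therefore
\begin{equation}\label{lap}
|\tilde\Delta v_j|\le|\Delta\bv|+\frac2r|\nabla\bv| .
\end{equation}

Finally, let $\phi\in C_0^\infty(\R^3)$, and let $W$ be a scalar or vector
function that is smooth near the support of $\phi$. Since
$|\nabla W|^2=W\cdot LW-\frac12L|W|^2$ and $\dv\bb=0$,
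\begin{equation}\label{energy}
\int\phi|\nabla W|^2\,dx=\int\phi\,W\cdot LW\,dx
+\frac12\int|W|^2(\Delta\phi+\bb\cdot\nabla\phi)\,dx .
\end{equation}

\section{Proof of Theorem \ref{main1}}\label{proof1}

By Lemma \ref{reg} and \eqref{grad}, the fields $\bu$, $\nabla\bb$ and
$\nabla\bs$ are bounded by $c$. So each estimate in this section needs to be
proved only at points $P=(R,Z)$ with $R\ge2$. We always take $N=R^4$ in Lemma
\ref{mean}. By Lemma \ref{reg}, the first term in \eqref{meanest} is then at
most $cR^{-3/2}$.

\subsection{Decay of $\bu$}

Apply Lemma \ref{mean} with $w=u_j$, $H=\tilde\nabla u_j$ and $q=6$. This gives
\begin{equation}\label{vel}
|\bu(P)|\le cR^{-3/2}+C\Big(\frac{\log R}{R}\Big)^{1/2}
\big(\|\nabla\bu\|_{L^2(T)}+\|\bu\|_{L^6(T)}\big),
\end{equation}
which proves \eqref{m1}.

\subsection{Decay of $\nabla\bu$}

Put
\[
\sigma_0=r^{-3/2}\ell(r)^{1/2},\qquad
\sigma_1=r^{-5/4}\ell(r)^{3/4},\qquad
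\sigma_2=r^{-9/8}\ell(r)^{7/8}.
\]
Then $\sigma_{k+1}=(\sigma_k\,\ell(r)/r)^{1/2}$, and
$r^{-3/2}\le\sigma_0\le\sigma_1\le\sigma_2$ for $r\ge2$. Estimate \eqref{m1}
says that $|\bu|/r\le c\sigma_0$.

\begin{lemma}\label{key}
Let $\bv$ be $\bb$ or $\bs$, and let $k\in\{0,1\}$. If
\begin{equation}\label{hyp}
|L\curl\bv|\le c\,\sigma_k|\bom|+|\bg|\qquad\text{for }r>0,
\end{equation}
then $|\nabla\bv|\le c\,\sigma_{k+1}$ for $r>0$.
\end{lemma}

\begin{proof}
Take a cut-off function $0\le\phi(r,z)\le1$, equal to $1$ on $D_{R/2}$ and
supported in $D_{3R/4}$, with $|\nabla\phi|\le C/R$ and $|\Delta\phi|\le C/R^2$.
On its support $R/4\le r\le2R$. Use \eqref{energy} with $W=\curl\bv$. Since
$|W|\le|\bom|$, it follows from \eqref{hyp}, \eqref{m1} and \eqref{force} that
\[
\int_T|\nabla W|^2\,dx
\le c\big(\sigma_k(R)+R^{-2}+\sigma_0(R)\big)\|\bom\|_{L^2}^2
+\frac{C}{R^2}\|r^2\bg\|_{L^2}\|\bom\|_{L^2}\le c\,\sigma_k(R).
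\]
As $\Delta\bv=-\curl W$, inequality \eqref{lap} now gives
\[
\|\tilde\Delta v_j\|_{L^2(T)}
\le C\|\nabla W\|_{L^2(T)}+\frac CR\|\nabla\bu\|_{L^2}\le c\,\sigma_k(R)^{1/2},
\qquad j\in\{r,\theta,z\}.
\]
Both of the pairs
\[
w=\p_rv_j,\quad H=(\tilde\Delta v_j,0)
\qquad\text{and}\qquad
w=\p_zv_j,\quad H=(0,\tilde\Delta v_j)
\]
satisfy $\tilde\Delta w=\tilde\nabla\cdot H$. Each $v_j$ is either $u_j$ or $0$,
so $K\le c$ and $\|w\|_{L^2}\le c$. Lemma \ref{mean} with $q=2$ yields
\[
|\tilde\nabla v_j(P)|\le cR^{-3/2}
+c\Big(\frac{\log R}{R}\Big)^{1/2}\sigma_k(R)^{1/2}\le c\,\sigma_{k+1}(R).
\]
The remaining entries $v_r/r$ and $v_\theta/r$ in \eqref{grad} are bounded at
$P$ by $c\sigma_0(R)\le c\sigma_{k+1}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Only \eqref{m2} and \eqref{m3} remain. By \eqref{vort1} and \eqref{m1},
condition \eqref{hyp} holds for $\bv=\bb$ and $k=0$. Hence
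$|\nabla\bb|\le c\sigma_1$, which gives \eqref{m2}. By this bound and
\eqref{vort2}, condition \eqref{hyp} holds for $\bv=\bs$ and $k=1$. Hence
$|\nabla\bs|\le c\sigma_2$, which gives \eqref{m3}.
\end{proof}

\begin{remark}\label{constants}
The constants in \cite{weng} are written $c(M)$, and the proofs there count the
Dirichlet integral among them; see \cite[Section 3.1]{weng}. Our constants thus
have the same dependence. For Leray's solutions,
$\|\nabla\bu\|_{L^2}\le\|\bff\|_{\dot H^{-1}}$, so they depend on the force
alone. For an arbitrary D-solution, \eqref{weng} even holds with constant $1$
once $r$ exceeds a threshold depending on the solution. Indeed, the powers of
$r$ in \eqref{m2} and \eqref{m3} are strictly better than those in
\eqref{weng}, and the norms over $T$ in \eqref{vel} tend to $0$ as
$R\to\infty$, uniformly in $Z$.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{proof2}

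Now $\bu=\bb$ and $\bom=\omega_\theta\be_\theta$. As in \cite{weng}, we work with
$\Omega=\omega_\theta/r$, whose energy estimate goes back to \cite{uy}. Since
$\bom$ is smooth and axially symmetric, $\Omega$ is smooth on $\R^3$. By
\eqref{grad} and Lemma \ref{reg},
$\|\Omega\|_{L^2}\le\|\nabla\bom\|_{L^2}\le c$. Equation \eqref{vort1} becomes
\begin{equation}\label{Om}
L\Omega=\frac2r\,\p_r\Omega+\frac{g_\theta}{r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{reg}, it suffices to consider points with $\rho\ge4$.

\medskip
\noindent{\bf Step 1. An estimate for $\Omega$ on slabs.}
Let $|Z|\ge2$. Take a cut-off function $0\le\eta(z)\le1$, equal to $1$ for
$|z-Z|\le|Z|/4$ and to $0$ for $|z-Z|\ge|Z|/2$, with
$|\eta'|+|\eta''|\le C/|Z|$. We claim that
\begin{equation}\label{slab}
\|\eta^2\nabla\Omega\|_{L^2}+\|\eta^2\Omega\|_{L^6}\le c|Z|^{-2/3}.
\end{equation}
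Use \eqref{energy} with $W=\Omega$ and $\phi=\eta(z)^4\chi(r/n)$, where
$0\le\chi\le1$ is a compactly supported cut-off function equal to $1$ near $0$.
The first term on the right of \eqref{Om} contributes
\[
2\pi\int_\R\int_0^\infty\phi\,\p_r(\Omega^2)\,dr\,dz
\le-\int\frac{\p_r\phi}{r}\,\Omega^2\,dx,
\]
because the boundary term on the axis is nonpositive. Since $\Omega\in L^2$ and
$\bu$ is bounded, every term containing a derivative of $\chi$ is $O(1/n)$.
Let $n\to\infty$ and put $X=\|\eta^2\nabla\Omega\|_{L^2}$. On the support of
$\eta$ we have $\rho\ge|Z|/2$, so \eqref{force2} gives
\[
X^2\le\frac{2M}{|Z|}\|\eta\Omega\|_{L^2}+\frac{c}{|Z|}\|\eta\Omega\|_{L^2}^2
\le\frac{c}{|Z|}\|\eta\Omega\|_{L^2}.
\]
Next we integrate by parts in $r$, as in the proof of Heisenberg's inequality.
The boundary term $\frac12\omega_\theta^2$ vanishes on the axis, and at infinity
by \eqref{m2}. Hence
\[
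\|\eta\Omega\|_{L^2}^2=-\int\eta^2\,\omega_\theta\,\p_r\Omega\,dx
\le\|\bom\|_{L^2}\,X .
\]
Thus $X^2\le c|Z|^{-1}X^{1/2}$, that is, $X\le c|Z|^{-2/3}$. Sobolev's
inequality gives $\|\eta^2\Omega\|_{L^6}\le CX+c/|Z|$, and \eqref{slab} follows.

\medskip
\noindent{\bf Step 2. Decay of $\bom$.}
Let $P=(R,Z)$ with $R>0$ and $\rho=|P|\ge4$. If $R\ge|Z|/2$, then $R\ge\rho/3$,
and \eqref{m5} follows from \eqref{m2}. Otherwise $|Z|\ge\rho/2\ge2$, and
$\eta=1$ on $T$. Since $\omega_\theta=r\Omega$ and
$\|\Omega\|_{L^2(T)}\le CR\|\Omega\|_{L^6(T)}$, estimate \eqref{slab} gives
\[
\|\tilde\nabla\omega_\theta\|_{L^2(T)}+\|\omega_\theta\|_{L^6(T)}
\le cR\rho^{-2/3}.
\]
Apply Lemma \ref{mean} with $w=\omega_\theta=\p_zu_r-\p_ru_z$,
$H=\tilde\nabla\omega_\theta$, $q=6$ and $N=\rho^2$. This gives the first of the
bounds
\[
|\omega_\theta(P)|\le cR^{1/2}\rho^{-2/3}\ell(\rho)^{1/2},\qquad
|\omega_\theta(P)|\le cR^{-5/4}\ell(\rho)^{3/4},
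\]
and \eqref{m2} gives the second. Multiplying the fifth power of the first by the
square of the second, we get $|\omega_\theta(P)|^7\le c\rho^{-10/3}\ell(\rho)^4$.
This proves \eqref{m5} off the axis, and hence everywhere by continuity.

\medskip
\noindent{\bf Step 3. Decay of $\bu$.}
Let $|x|=\rho\ge4$, and let $m(t)$ be the mean of $\bu$ over the sphere
$\p B_t(x)$. Then
\[
4\pi t^2m'(t)=\int_{B_t(x)}\Delta\bu=-\int_{\p B_t(x)}n\times\bom ,
\]
so $|m'(t)|\le\sup_{\p B_t(x)}|\bom|$. Comparing $\bu(x)$ with the mean of $\bu$
over the ball $B_d(x)$, we obtain
\[
|\bu(x)|\le d\sup_{B_d(x)}|\bom|+Cd^{-1/2}\|\bu\|_{L^6}.
\]
Put $\mu=\rho^{-10/21}\ell(\rho)^{4/7}$ and $d=\mu^{-2/3}$. Then
$d\le\rho^{1/2}\le\rho/2$, so $|\bom|\le c\mu$ on $B_d(x)$ by \eqref{m5}.
Therefore $|\bu(x)|\le c\mu^{1/3}$, which is \eqref{m4}.
\end{proof}

\end{document}
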